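# The unipotent circle action on $p$-adic modular forms from the Frobenius lift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe proved that the vector field $\partial=d/d\tau$ on the Katz moduli space integrates to an action of $\widehat{\mathbb G}_m$, normalized in an explicit way by $\mathbb Z_p^\times\times\mathrm{GL}_2(\mathbb A_f^{(p)})$. We give a short proof of the full theorem, for every prime $p$. The action is $\zeta\mapsto\zeta^{\partial}$, so the main point is that the operators $\binom{\partial}{n}$ are integral. We deduce this by an elementary induction from the relation $\partial F=pF\partial$, where $F$ is the Frobenius lift. This relation and the conjugation formula are two cases of one computation with an isogeny.

## 1. The theorem

Fix a prime $p$. Let $R$ range over rings in which $p$ is nilpotent, so that $\widehat{\mathbb G}_m(R)=1+\mathrm{Nil}(R)=\mu_{p^\infty}(R)$. For $z\in\mathbb Z_p$, write $[z]$ for the endomorphism $\zeta\mapsto\zeta^z$.

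Let $\mathfrak I(R)$ be the set of isomorphism classes of triples $(E,\varphi,\alpha)$, where $E/R$ is an elliptic curve and
$$\varphi:\widehat E\xrightarrow{\sim}\widehat{\mathbb G}_m,\qquad \alpha:T^pE\xrightarrow{\sim}(\widehat{\mathbb Z}^{(p)})^2$$
trivialize its formal group and its prime-to-$p$ Tate module. We recall the classical facts needed to state the theorem, with the conventions of [Ho].

**The space.** By Katz [K2], $\mathfrak I=\operatorname{Spf}V$ for a $p$-adically complete, $p$-torsion-free ring $V$. It is pro-étale over the ordinary locus of a modular curve.

**The group.** The group $G=\mathbb Z_p^\times\times\mathrm{GL}_2(\mathbb A_f^{(p)})$ acts on $\mathfrak I$ by composition with the trivializations. Explicitly, $(z,g)\cdot(E,\varphi,\alpha)$ is the triple $(E',\varphi',\alpha')$ for which there is a prime-to-$p$ quasi-isogeny $f:E\to E'$ with
$$\varphi' f=[z]\varphi,\qquad \alpha' f=g\alpha. \tag{1}$$
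Put
$$\det\nolimits_{\rm ur}(g)=\prod_{\ell\ne p}|\det g_\ell|_\ell,\qquad \chi(z,g)=z^2\det\nolimits_{\rm ur}(g)\in\mathbb Z_p^\times .$$

**The vector field.** A triple determines a basis $\omega,u$ of $H^1_{\rm dR}(E/R)$, compatible with base change. The class $\omega$ is the invariant differential $\varphi^*(dt/t)$. To define $u$, let $\lambda:E[p^\infty]\to\mathbb Q_p/\mathbb Z_p$ be dual to $\varphi^{-1}$ under the Weil pairing:
$$e_{p^n}(\varphi^{-1}\xi,P)=\xi^{\,p^n\lambda(P)}\qquad(\xi\in\mu_{p^n},\ P\in E[p^n]). \tag{2}$$
The module $H^1_{\rm dR}(E/R)$ is functorially the Dieudonné module of $E[p^\infty]$ [MM]. The class $u$ is the pullback under $\lambda$ of the standard generator of the Dieudonné module of $\mathbb Q_p/\mathbb Z_p$.

For the universal triple, the Gauss–Manin connection satisfies
$$\nabla\omega=u\otimes d\tau \tag{3}$$
for a unique one-form, denoted $d\tau$. By the Kodaira–Spencer isomorphism [KM, 10.13], $d\tau$ is a basis of the module of Kähler differentials $\Omega^1_{V/p^mV}$ for every $m$. The dual vector field $\partial=d/d\tau$ is the derivation of $V$ defined by $da=\partial(a)\,d\tau$.

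The *derivative* of a $\widehat{\mathbb G}_m$-action on $\mathfrak I$ is the derivation $\delta$ such that, over the dual numbers, pullback by $1+\epsilon$ is $a\mapsto a+\epsilon\,\delta(a)$.

> **Theorem** (Howe [Ho, Theorem A]). There is a unique action of $\widehat{\mathbb G}_m$ on $\mathfrak I$ whose derivative is $d/d\tau$. It combines with the action of $G$ to give an action of $\widehat{\mathbb G}_m\rtimes G$, where
> $$(z,g)\cdot\zeta\cdot(z,g)^{-1}=\zeta^{\,z^2\det_{\rm ur}(g)}.$$

## 2. Earlier proofs and what is new

Four constructions of the action are known. They are compared in [Ho, §1.2].

1. Howe, following a suggestion of Scholze, descends a quasi-isogeny action from the big Igusa formal scheme of Caraiani–Scholze along an fpqc torsor. He computes the derivative using the Serre–Tate lifting theorem and a calculation in Messing's crystal. Graham, van Hoften and Howe [GHH] generalize this construction to Shimura varieties of Hodge type.
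2. Liu, Zhang and Zhang [LZZ, Proposition 2.3.5] use Serre–Tate theory and Baer sums of extensions of $p$-divisible groups.
3. Gouvêa [Go, III.6.2] constructs an equivalent twisting measure, using twists by finite-order characters and the $q$-expansion principle.
4. The route that Howe calls the simplest reads off the integrality of $\binom{\partial}{n}$ from $q$-expansions. The deduction is short, but it rests on two substantial results. One is the computation of the Gauss–Manin connection of the Tate curve, which identifies $\partial$ with $-q\,d/dq$ [K3, 5.8]. The other is the strong $q$-expansion principle: the $q$-expansion map is injective with $\mathbb Z_p$-flat cokernel [K3, 5.2].

What is new here is the proof, and in particular Proposition 1. This is a statement of commutative algebra: *if a basis $\eta$ of the one-forms satisfies $F^*\eta=p\eta$ for a Frobenius lift $F$, then the dual vector field integrates to an action of $\widehat{\mathbb G}_m$.* Its proof compares one coefficient in an identity of power series, and it replaces both inputs of route 4. The relation $F^*d\tau=p\,d\tau$ comes from the same lemma that gives the semidirect product.

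Beyond the facts in §1, which are needed to state the theorem, we use only quotients of elliptic curves by finite subgroups and the functoriality of relative Frobenius, the Weil pairing and $\nabla$. We use no Tate curve, cusps, $q$-expansion principle or irreducibility theorem. We also use no Serre–Tate theory, auxiliary cover or descent. Dieudonné modules appear only because the statement defines $u$ through them.

The method has classical antecedents. The Frobenius lift and its relation with $\partial$ are well known; see [K1, K3]. Proving integrality one coefficient at a time from a Frobenius equation is the idea of the Dieudonné–Dwork lemma [Dw] and of Lubin–Tate [LT]. Deligne, Illusie and Katz [De] and Mochizuki [Mo, Chapter III] use Frobenius structures to obtain multiplicative coordinates near a point; see also [AZ, §8]. There is no global Serre–Tate coordinate on $\mathfrak I$ [Ho, §6.4]. We apply Dwork's idea directly to the operator $(1+T)^\partial$, so no coordinate is needed.

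## 3. Integrality

Let $A$ be a $p$-adically complete, $p$-torsion-free ring, and put $K=A[1/p]$. Suppose that $\eta\in\varprojlim_m\Omega^1_{A/p^mA}$ is a basis of $\Omega^1_{A/p^mA}$ for every $m$. Define a derivation $\partial$ of $A$ by $da=\partial(a)\eta$, and extend it to $K$.

The elements $\partial a$, for $a\in A$, generate the unit ideal of $A$. Indeed, if $\eta=\sum b_j\,da_j$ modulo $p$, then $\sum b_j\,\partial a_j\in1+pA\subset A^\times$.

Put $D_n=\binom{\partial}{n}=\partial(\partial-1)\cdots(\partial-n+1)/n!$ and
$$\Phi=(1+T)^\partial=\sum_{n\ge0}T^nD_n=\sum_{k\ge0}\frac{(\log(1+T))^k}{k!}\,\partial^k\ :\ K\longrightarrow K[[T]].$$
By the last expression and the Leibniz rule, $\Phi$ is a ring homomorphism.

Let $\sigma$ be a ring endomorphism of $A$ that carries $\eta$ to $w\eta$, with $w\in\mathbb Z_p$. Extend $\sigma$ to $K[[T]]$ by $\sigma(1+T)=(1+T)^w$. Then
$$\partial\sigma=w\,\sigma\partial\qquad\text{and}\qquad\Phi\sigma=\sigma\Phi. \tag{4}$$
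The first identity follows by applying $\sigma$ to $da=\partial(a)\eta$. The second follows from $\partial^k\sigma=w^k\sigma\partial^k$ and $\sigma(\log(1+T))=w\log(1+T)$.

> **Proposition 1.** Suppose that $A$ has a ring endomorphism $F$ that carries $\eta$ to $p\eta$ and satisfies $F(a)\in a^p+pA$ for all $a$. Then $D_n(A)\subset A$ for all $n$.

*Proof.* This is clear for $n=0,1$. Let $n\ge2$ and assume it for all smaller indices. For $x,y\in K$, write $x\equiv y$ if $x-y\in A$.

*Step 1: modulo $A$, the operator $D_n$ is a multiple of $\partial$.* Since $\Phi$ is multiplicative, for $a,b\in A$ we have
$$D_n(ab)=\sum_{i=0}^n D_i(a)\,D_{n-i}(b)\equiv a\,D_nb+b\,D_na .$$
Thus $D_n$ induces a derivation $A/p^mA\to p^{-m}A/A$, for any $m\ge v_p(n!)$. This derivation factors through $\Omega^1_{A/p^mA}$. Hence there is $c\in K$ with
$$D_na\equiv c\,\partial a\qquad\text{for all }a\in A. \tag{5}$$
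It remains to show that $c\in A$.

*Step 2: compare coefficients of $T^n$.* Fix $a\in A$ and write $F(a)=a^p+pb$. By (4), with $F(T)=(1+T)^p-1$,
$$F(\Phi a)=\Phi(Fa)=(\Phi a)^p+p\,\Phi b. \tag{6}$$
Let $P=\sum_{i<n}D_i(a)T^i$, which lies in $A[T]$. Modulo $T^{n+1}$ we have $\Phi a=P+D_n(a)T^n$. Therefore, again modulo $T^{n+1}$,
$$F(\Phi a)=F(P)+p^nF(D_na)\,T^n,\qquad (\Phi a)^p=P^p+p\,a^{p-1}D_n(a)\,T^n.$$
Since $F$ lifts Frobenius on $A[T]$, we have $F(P)-P^p\in pA[T]$. Taking the coefficient of $T^n$ in (6) and dividing by $p$ now gives
$$p^{n-1}F(D_na)\equiv a^{p-1}D_na+D_nb. \tag{7}$$

*Step 3: conclude.* Differentiating $F(a)=a^p+pb$ and using $\partial F=pF\partial$, we get
$$F(\partial a)=a^{p-1}\partial a+\partial b.$$
So substituting (5) into (7) yields
$$p^{n-1}F(c)\,F(\partial a)\equiv c\,F(\partial a)\qquad\text{for all }a\in A.$$
The elements $\partial a$ generate the unit ideal, hence so do the elements $F(\partial a)$. It follows that
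$$c\equiv p^{n-1}F(c).$$
As $n\ge2$, this shows that if $c\in p^{-r}A$ with $r\ge1$, then $c\in p^{-(r-1)}A$. Hence $c\in A$. ∎

## 4. How isogenies scale $d\tau$

Let $(E,\varphi,\alpha)$ be the universal triple over $\mathfrak I$.

> **Lemma 2.** Let $s$ be an endomorphism of $\mathfrak I$, and put $(E',\varphi',\alpha')=s^*(E,\varphi,\alpha)$. Let $f:E\to E'$ be an isogeny or a prime-to-$p$ quasi-isogeny, of constant degree, such that $\varphi'f=[z]\varphi$ with $z\in\mathbb Z_p$. Then
> $$(\deg f)\,s^*d\tau=z^2\,d\tau .$$

*Proof.* We work modulo an arbitrary power of $p$, and use primes for the objects attached to $(E',\varphi',\alpha')$. The hypothesis gives $f^*\omega'=z\omega$.

By (2), the identity $e_{p^n}(f\varphi^{-1}\xi,fP)=e_{p^n}(\varphi^{-1}\xi,P)^{\deg f}$ says that $z\,\lambda' f=(\deg f)\lambda$. Hence $z\,f^*u'=(\deg f)\,u$.

Pulling (3) back along $s$ gives $\nabla\omega'=u'\otimes s^*d\tau$. Apply $z f^*$, which commutes with $\nabla$, to obtain
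$$z^2\,u\otimes d\tau=(\deg f)\,u\otimes s^*d\tau .$$
Since $u$ is part of a basis, the lemma follows. ∎

> **Lemma 3.**
> (a) For $\gamma\in G$ we have $\gamma^*d\tau=\chi(\gamma)\,d\tau$.
> (b) There is a ring endomorphism $F$ of $V$ that carries $d\tau$ to $p\,d\tau$ and satisfies $F(a)\in a^p+pV$ for all $a$.

*Proof.* (a) Let $\gamma=(z,g)$, and take $f$ as in (1). For $\ell\ne p$, the matrix of $f$ in the given bases of $T_\ell E$ and $T_\ell E'$ is $g_\ell$. So $|\deg f|_\ell=|\det g_\ell|_\ell$. Since $\deg f$ is a positive rational number and a $p$-adic unit, the product formula gives $\deg f=\det_{\rm ur}(g)^{-1}$. Now apply Lemma 2.

(b) Given any triple $(E,\varphi,\alpha)$ over $R$, consider the isogeny of degree $p$
$$\pi:E\to E'=E/\varphi^{-1}(\mu_p).$$
It identifies $\widehat{E'}$ with $\widehat E/\varphi^{-1}(\mu_p)$, and it is an isomorphism on $T^p$. So there are unique trivializations $\varphi',\alpha'$ for $E'$ with
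$$\varphi'\pi=[p]\varphi,\qquad\alpha'\pi=\alpha. \tag{8}$$
The rule $(E,\varphi,\alpha)\mapsto(E',\varphi',\alpha')$ defines an endomorphism $s$ of $\mathfrak I$. Put $F=s^*:V\to V$. Lemma 2 gives $p\,s^*d\tau=p^2\,d\tau$ in the torsion-free module $V\,d\tau$, so $s^*d\tau=p\,d\tau$.

Suppose that $pR=0$. Relative Frobenius is then $[p]$ on $\widehat{\mathbb G}_m$ and the identity on constant group schemes, and it commutes with all morphisms. Hence $\pi$ is the relative Frobenius $E\to E^{(p)}$, and $\varphi^{(p)},\alpha^{(p)}$ satisfy (8). Thus $s$ sends each triple over $R$ to its base change along the absolute Frobenius of $R$. Taking $R=V/pV$ gives $F(a)\in a^p+pV$. ∎

## 5. Proof of the theorem

**Existence.** By Lemma 3(b), Proposition 1 applies to $A=V$ and $\eta=d\tau$. So $\Phi=(1+T)^\partial$ is a ring homomorphism $V\to V[[T]]$.

For $x\in\mathfrak I(R)=\operatorname{Hom}(V,R)$ and $\zeta\in\widehat{\mathbb G}_m(R)$, let $x_\zeta:V[[T]]\to R$ extend $x$ by $1+T\mapsto\zeta$. Define $\zeta\cdot x=x_\zeta\circ\Phi$, that is,
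$$(\zeta\cdot x)(a)=\sum_{n\ge0}(\zeta-1)^n\,x(D_na).$$
This is functorial in $R$. It is an action because $D_0=1$ and because of the formal identity
$$(1+S)^\partial(1+T)^\partial=\big((1+S)(1+T)\big)^\partial .$$
Its derivative is $D_1=\partial$.

**Uniqueness.** Any action with derivative $\partial$ is given by a map $\sum_nT^n\Psi_n:V\to V[[T]]$ with $\Psi_0=1$, $\Psi_1=\partial$ and
$$\sum_{i,j}S^iT^j\,\Psi_i\Psi_j=\sum_n(S+T+ST)^n\,\Psi_n.$$
The coefficient of $ST^n$ gives $(n+1)\Psi_{n+1}=(\partial-n)\Psi_n$. Since $V$ is torsion-free, $\Psi_n=D_n$ for all $n$. In particular, our action is the one constructed in [Ho].

**The semidirect product.** Let $\gamma\in G$, so that $\gamma\cdot x=x\circ\gamma^*$. Extend $\gamma^*$ to $V[[T]]$ by $1+T\mapsto(1+T)^{\chi(\gamma)}$. By Lemma 3(a) and (4), we have $\Phi\gamma^*=\gamma^*\Phi$. Therefore
$$\gamma\cdot(\zeta\cdot x)=x_\zeta\circ\Phi\circ\gamma^*=x_\zeta\circ\gamma^*\circ\Phi=\zeta^{\chi(\gamma)}\cdot(\gamma\cdot x). \tag{9}$$
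This is the required relation $\gamma\zeta\gamma^{-1}=\zeta^{\chi(\gamma)}$.

The relation also holds when $G$ is regarded, as in [Ho, §4], as the group functor $R\mapsto\operatorname{Cont}(|\operatorname{Spec}R|,G)$. Indeed, over a compact open subset $C\subset G$, each side of (9) is a compatible system of ring maps $V\to\operatorname{Cont}\big(C,V[T]/(p^m,T^m)\big)$. Such maps agree if they agree at every point of $C$. ∎

**Remark.** Proposition 1 does not depend on the dimension being one. Suppose the one-forms have a basis $\eta_1,\dots,\eta_d$ with $F^*\eta_i=p\eta_i$, and let $\partial_1,\dots,\partial_d$ be the dual derivations. For $D_n=\binom{\partial_j}{n}$, Step 1 gives $D_na\equiv\sum_ic_i\,\partial_ia$, and Step 2 is unchanged. Step 3 gives $\sum_i\big(c_i-p^{n-1}F(c_i)\big)F(\partial_ia)\in A$. The vectors $(\partial_ia)_i$ generate $A^d$, hence so do their images under $F$. So $c_i\equiv p^{n-1}F(c_i)$, and $c_i\in A$ as before.
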